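\documentclass[12pt]{article}
\title{Recovering Arbitrary Resistor Networks with Generic Nonlinear Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse boundary value problem for networks of smooth, increasing, nonlinear resistors on an arbitrary finite graph, when the graph itself is unknown. A subnetwork with two terminals can always be replaced by a single resistor. We show that generically this is the only obstruction to recovery. If the graph has no such subnetwork, then for generic conductance functions, every network with the same Dirichlet-to-Neumann map either has more edges or is isomorphic to the given one. Three boundary nodes suffice, no planarity is needed, and a graph with $N$ edges is already determined by the Taylor polynomial of degree $2N^2$ of the map. We also give a criterion that applies to individual networks: recovery can fail only if two edge voltages are functionally dependent to infinite order at some point, or some conductance function satisfies a fixed algebraic differential equation on an interval.
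\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that a resistor network is sealed in a box, with $n$ of its nodes wired to the outside. We may impose voltages at these nodes and measure the resulting currents, which gives the \emph{Dirichlet-to-Neumann map} $\Lambda$. The discrete version of Calder\'on's problem asks what $\Lambda$ reveals about the contents of the box.

For ohmic resistors the answer is limited. The map $\Lambda$ consists of $\binom n2$ numbers, so it can account for at most that many conductances. It cannot reveal the graph, since any interior node can be eliminated by a star-mesh transformation. One therefore assumes that the graph is given. The circular planar graphs whose conductances can be recovered were characterized in \cite{CIM} and \cite{CGV}. Johnson \cite{Johnson} proved that the same planar graphs remain recoverable when the resistors are nonlinear, and asked what happens without planarity. Jekel \cite{Jekel} found a sufficient condition for general graphs, which also covers nonlinear resistors. There are further results on the cylinder \cite{LP} and the punctured disk \cite{ABCC}, and there are graphs on which a response has any prescribed finite number of preimages \cite{Klumb}. All of these recovery theorems remain within the bound of $\binom n2$ edges.

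In this paper we show that typical nonlinear resistors remove both the bound on the number of edges and the need to know the graph. One obstruction survives: a part of the network that is attached at only two nodes behaves like a single resistor. Call a graph \emph{reduced} if it has no such part other than single edges. Every network is equivalent to one on a reduced graph. Our main result is that, when $n\ge3$, \emph{a generic network on a reduced graph is the unique smallest network with its Dirichlet-to-Neumann map}. On a graph that is not reduced, no network can be recovered, even if the graph is known. For example, take any simple 3-connected graph and use any three of its vertices as the boundary. Then generically $\Lambda$ determines the graph and the current-voltage law of every edge.

The precise statements are in \S\ref{sec:inverse}, and \S\ref{sec:reduced} collects the graph theory. Layer stripping is unavailable with so few boundary nodes, so in \S\ref{sec:formal}--\ref{sec:formal-recovery} we work with Taylor series whose coefficients are algebraically independent. Differentiating the energy with respect to these coefficients shows that the edge voltages of any competing network are functions of our own edge voltages. We prove that Kirchhoff's two laws are the only additive relations among functions of the edge voltages, and this forces the two graphs to agree. In \S\ref{sec:ode} we replace algebraic independence by a condition on each conductance function separately. In \S\ref{sec:recovery} we pass from Taylor series to functions and give examples.

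Several earlier results point in the same direction. The elimination of interior nodes from nonlinear networks is studied in \cite{SBH} and \cite{KPRS}; the latter shows that power-law networks with three terminals cannot in general be reduced to bounded size. That nonlinearity can help in an inverse problem is a principle of Kurylev, Lassas and Uhlmann \cite{KLU}. Fefferman \cite{Fefferman} recovered a generic feedforward neural network, with a known activation function, from its output, and Vizuete and Hendrickx \cite{VH} identify nonlinear edge functions in known directed networks. Our methods also have precedents. Counting Taylor coefficients to rule out superpositions goes back to Hilbert and Ostrowski \cite{Ostrowski}. Abelian relations, and their study through powers of linear forms, come from web geometry \cite{PP}. The use of differentials in \S\ref{sec:ode} follows Ax \cite{Ax}.

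\tableofcontents

\section{The Dirichlet-to-Neumann Map}\label{sec:forward}
Our graphs are finite and connected, and may have loops and multiple edges. A graph $G=(V,E)$ comes with a set $B=\{b_0,\dots,b_m\}\subseteq V$ of \emph{boundary vertices}; the others are \emph{interior}. We always assume $n=m+1\ge3$, and we write $N=|E|$, so $N\ge2$. Graphs that are being compared have the same boundary $B$, and \emph{isomorphisms are required to fix every vertex of $B$}.

Orient the edges. For a function $\phi$ on $V$, let $\nabla\phi(e)$ be its value at the start of $e$ minus its value at the end. For a function $j$ on $E$, let $\dv j(v)$ be the net amount leaving $v$. Then
\begin{equation}\label{parts}
\sum_e j_e\,\nabla\phi(e)=\sum_v\phi(v)\dv j(v).
\end{equation}
We call $\nabla\phi$ a \emph{gradient}, and a \emph{grounded gradient} if $\phi$ vanishes on $B$. We call $j$ a \emph{flow} if $\dv j$ vanishes at the interior vertices, and a \emph{circulation} if it vanishes everywhere. By (\ref{parts}), the circulations are the orthogonal complement of the gradients, and the flows are the orthogonal complement of the grounded gradients. A circulation supported on a forest is zero. Products of functions on $E$ are taken edge by edge, and $\one_v$, $\one_e$ denote indicator functions.

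\begin{definition}
A \emph{conductance function} is a $C^\infty$ bijection $\gamma:\R\to\R$ with $\gamma(0)=0$ and $\gamma'>0$ everywhere. A \emph{network} $\Gamma$ on $G$ assigns a conductance function $\gamma_e$ to each edge. Reversing an edge replaces $\gamma_e(t)$ by $-\gamma_e(-t)$. Two networks are \emph{isomorphic} if some isomorphism of their graphs matches the conductance functions, with this convention.
\end{definition}

For each $u\in\R^m$ there is a unique $\phi:V\to\R$ with $\phi(b_0)=0$ and $\phi(b_i)=u_i$ such that the \emph{voltages} and \emph{currents}
\[ x_e=\nabla\phi(e),\qquad \iota_e=\gamma_e(x_e)\]
make $\iota$ a flow \cite[\S2--3]{Johnson}. The values of $\phi$ lie between its extreme boundary values. The \emph{Dirichlet-to-Neumann map} is $\Lambda(u)=(\dv\iota(b_i))_{i=1}^m$. By the implicit function theorem, all these quantities are smooth in $u$, and they are real analytic if the $\gamma_e$ are.

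Introduce variables $a_{e,k}$ for $e\in E$ and $k\ge1$. Let $\Delta$ be the determinant of the interior block of the Laplacian with weights $a_{e,1}$ (so $\Delta=1$ if $V=B$), and put $\A=\Q[a_{e,k}][\Delta^{-1}]$. In the linear network with conductances $a_{e,1}$, the voltage across $e$ is a linear form
\[\ell_e=\sum_i\ell_{e,i}u_i,\qquad \ell_{e,i}\in\A.\]
Define derivations $\delta_1,\dots,\delta_m$ of $\A$, and an element $M\in\A$, by
\begin{equation}\label{delta}
\delta_ia_{e,k}=(k+1)\,\ell_{e,i}\,a_{e,k+1},\qquad
M=\prod_{e\ne f}\ \sum_{i<j}(\ell_{e,i}\ell_{f,j}-\ell_{e,j}\ell_{f,i})^2 .
\end{equation}
Where $M\ne0$, the forms $\ell_e$ are nonzero and pairwise non-proportional.

For a network $\Gamma$, let $a_{e,k}(u)=\gamma_e^{(k)}(x_e(u))/k!$. Differentiating the equations for $\phi$ gives $\partial x_e/\partial u_i=\ell_{e,i}(a(u))$. Hence
\begin{equation}\label{intertwine}
\frac{\partial}{\partial u_i}P(a(u))=(\delta_iP)(a(u))\qquad\text{for all }P\in\A.
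\end{equation}

\section{The Inverse Problem}\label{sec:inverse}
\begin{definition}
A graph is \emph{reduced} if it has no loops or multiple edges, and whenever at most two vertices are deleted, each remaining component contains a boundary vertex.
\end{definition}

\begin{definition}
A network $\Gamma$ with $N$ edges is \emph{determined} if every network with at most $N$ edges and the same Dirichlet-to-Neumann map is isomorphic to $\Gamma$.
\end{definition}

In particular, a determined network solves the classical problem, in which the graph is given, up to automorphisms of that graph. Also, two determined networks of any sizes that have the same map are isomorphic.

We give the conductance functions the topology of locally uniform convergence of all derivatives. They form a $G_\delta$ subset of a Fr\'echet space, so the networks on $G$ form a Baire space.

\begin{theorem}\label{main}
Let $G$ be a graph with at least three boundary vertices.
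\begin{description}
\item[(a)] If $G$ is reduced, the determined networks on $G$ include a countable intersection of dense open sets.
\item[(b)] If $G$ is not reduced, every network on $G$ has the same Dirichlet-to-Neumann map as some network with fewer edges, and as infinitely many non-isomorphic networks on $G$ itself.
\end{description}
\end{theorem}

The next theorem shows that finitely many derivatives of $\Lambda$ are enough to find the graph.

\begin{theorem}\label{finite}
Let $G$ be reduced, with $N$ edges. There is a nonzero rational polynomial $\Phi_G$ in the variables $a_{e,k}$, $k\le 2N^2$, with the following property. Let $\Gamma$ be a network on $G$ with $\Phi_G(a(0))\ne0$, let $\tilde\Gamma$ be any network with at most $N$ edges, and let $2N^2\le r\le\infty$. If the Taylor series of $\Lambda$ and $\tilde\Lambda$ at $0$ agree through degree $r$, then there is an isomorphism of the two graphs under which the Taylor series of $\gamma_e$ and $\tilde\gamma_e$ at $0$ agree through degree $r$, for every $e$.
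\end{theorem}

Finally, we can say where the exceptional networks lie. A smooth function or form is \emph{flat} at a point if it vanishes there to infinite order.

\begin{definition}
A network is \emph{separated} if, for all edges $e\ne f$, the 2-form $dx_e\wedge dx_f$ on $\R^m$ is nowhere flat.
\end{definition}

A real analytic network is separated as soon as $M(a(0))\ne0$. This is a condition on its linear part alone.

\begin{theorem}\label{criterion}
For each $N$ there is a nonzero rational polynomial $P_N$, in finitely many variables, with the following property. Let $\Gamma$ be a separated network with $N$ edges, none of whose conductance functions satisfies
\[P_N(\gamma',\gamma'',\gamma''',\dots)=0\]
on an interval. Let $\tilde\Gamma$ have at most $N$ edges, and suppose that $\tilde\Lambda=\Lambda$ on a connected open set $O\ni0$. Then there is an isomorphism of the two graphs under which $\tilde\gamma_e=\gamma_e$ on $x_e(O)$, for every $e$.
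\end{theorem}

The values of $\gamma_e$ away from $x_e(O)$ have no effect on the measurements, so the last restriction is unavoidable. If both networks are real analytic, the conclusion is that they are isomorphic.

\section{Reduced Graphs}\label{sec:reduced}
\begin{lemma}\label{graph}
Let $G$ be reduced.
\begin{description}
\item[(a)] Any three distinct vertices are joined to $B$ by three vertex-disjoint paths.
\item[(b)] Every edge lies on a path between two distinct boundary vertices.
\item[(c)] For every edge $e$ there are two flows whose supports intersect exactly in $e$, and two gradients whose supports intersect exactly in $e$.
\item[(d)] The graph $H$ obtained by adding an edge between each pair of non-adjacent boundary vertices is simple, and is a triangle or is 3-connected.
\end{description}
\end{lemma}
\begin{proof}
A set of at most two vertices misses one of any three given vertices, and cannot separate that vertex from $B$. So (a) follows from Menger's theorem. For (b), apply (a) to the ends of the edge and any third vertex.

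For (c), flows are the circulations of the graph $G/B$ in which $B$ is merged to a point. At least three edges leave any nonempty set of interior vertices, since otherwise deleting their outer ends would cut that set off from $B$. So $G/B$ is 3-edge-connected. If $e$ is not a loop of $G/B$, its ends are joined by two edge-disjoint paths avoiding $e$, and these give two cycles that share only $e$. If $e$ is a loop of $G/B$, take both flows to be $\one_e$. For the gradients, take $\nabla\one_v$ and $\nabla\one_w$, where $v$ and $w$ are the ends of $e$.

For (d), after two vertices are deleted from $H$, the remaining boundary vertices form a nonempty clique, and every other vertex is connected to it.
\end{proof}

\begin{proposition}\label{negative}
If $G$ is not reduced, then Theorem~\ref{main}(b) holds, and no network on $G$ is separated.
\end{proposition}
\begin{proof}
There is a connected subgraph $G_0$ of one of two kinds: it has at least one edge and one \emph{terminal}, or at least two edges and two terminals. Here the vertices of $G_0$ other than the terminals are interior, and all their edges belong to $G_0$. Indeed, take a loop, a pair of parallel edges, or all the edges meeting a component that has been cut off from $B$ by at most two vertices.

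With one terminal, all voltages in $G_0$ vanish. We may then delete $G_0$ or change its conductance functions at will, and the claims follow.

With two terminals, all voltages in $G_0$ are smooth functions of the voltage $t$ between the terminals, so the network is not separated. The current through $G_0$ is a function $F(t)$. It is a bijection by \cite[\S3]{Johnson}, and $F'$ is the effective conductance of a positive linear network, so $F$ is a conductance function. We may therefore replace $G_0$ by one edge.

To vary the network on $G$ itself, choose positive linear conductances $c_e$ on $G_0$ with effective conductance $1$. Let $\theta_e$ be their voltages when $t=1$. Give the edge $e$ the conductance function $c_e\theta_eF(s/\theta_e)$ in the variable $s$, or $c_eF'(0)s$ if $\theta_e=0$. The voltages $\theta_et$ and currents $c_e\theta_eF(t)$ satisfy Kirchhoff's laws, so the current through $G_0$ is again $F(t)$. The new function on $e$ has slope $c_eF'(0)$ at zero. There is a continuum of choices of $c$, and $G$ has finitely many automorphisms.
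\end{proof}

\section{Formal Networks}\label{sec:formal}
Let $R=\C[[u_1,\dots,u_m]]$, with maximal ideal $\m$, and write $\partial_i=\partial/\partial u_i$. The \emph{order} of a nonzero series is the lowest degree occurring in it, and its \emph{leading form} is its part of that degree.

\begin{definition}
A \emph{formal network} on $G$ is a family of series $\gamma_e=\sum_{k\ge1}a_{e,k}t^k$ with complex coefficients, such that all $a_{e,1}\neq0$ and $\Delta\ne0$. It is \emph{generic} if all the $a_{e,k}$ are algebraically independent over $\Q$.
\end{definition}

The equations of \S\ref{sec:forward} have a unique solution $\phi\in\m^V$, found one degree at a time. The coefficients of degree $k$ in $\phi$, $x$, $\iota$ and $\Lambda$ are given by elements of $\A$ that involve only the $a_{e,j}$ with $j\le k$. The linear part of $x_e$ is $\ell_e$. Put
\[c_e=\gamma_e'(x_e),\qquad q_e(t)=\int_0^t\gamma_e,\qquad Q=\sum_eq_e(x_e).\]
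The series $Q$ is the \emph{energy}, called the pseudopower in \cite{Johnson}. By (\ref{parts}), $\partial_iQ=\dv\iota(b_i)$, so $Q$ and $\Lambda$ carry the same information. The interior block of the Laplacian with weights $c_e$ is invertible over $R$. Hence each $s\in R^E$ can be written uniquely as
\begin{equation}\label{hodge}
s=z+c\nabla\psi,\qquad z\text{ a flow},\quad \psi|_B=0.
\end{equation}

We let derivations of the field $\C$ act on series coefficientwise. Recall that the values of a derivation on a transcendence basis of $\C$ over $\Q$ can be prescribed arbitrarily, and that they determine it.

\begin{lemma}\label{variation}
Let $D$ be a derivation of $\C$. In any formal network:
\begin{description}
\item[(a)] $DQ=\sum_e(Dq_e)(x_e)$.
\item[(b)] If $s\in R^E$ satisfies $\sum_es_e\,\partial_ix_e=0$ for all $i$, then the flow $z$ in (\ref{hodge}) is a circulation, and
\[\sum_es_e\,Dx_e=-\sum_e\nabla\psi(e)\,(D\gamma_e)(x_e).\]
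\end{description}
\end{lemma}
\begin{proof}
Since $D$ kills the boundary values $u_i$, the function $Dx$ is a grounded gradient, and so is orthogonal to every flow. Thus $\sum\iota_eDx_e=0$, which gives (a).

For (b), $c\,\partial_ix=\partial_i\iota$ is a flow, so it is orthogonal to $\nabla\psi$. Therefore $0=\sum z_e\partial_ix_e=\dv z(b_i)$ for $i\ge1$. The total divergence is zero, so $z$ is a circulation. Finally, $\sum s_eDx_e=\sum\nabla\psi(e)\,c_eDx_e$, and $c_eDx_e=D\iota_e-(D\gamma_e)(x_e)$, where $D\iota$ is a flow.
\end{proof}

\begin{lemma}\label{nonprop}
Let $G$ be reduced and let the $a_{e,1}$ be algebraically independent. Then the forms $\ell_e$ are nonzero and pairwise non-proportional. Consequently $M\ne0$ in $\A$.
\end{lemma}
\begin{proof}
We may work with the linear network $\gamma_e=a_{e,1}t$, so that $x_e=\ell_e$.

We first claim that the potentials at three distinct vertices are linearly independent functions of the $n$ boundary values (allowing $\phi(b_0)$ to vary). This is the nonvanishing of a rational function of the conductances, so one example suffices. Take the paths of Lemma~\ref{graph}(a), each stopped on reaching $B$. Give their edges conductance $\tau$, and all other edges conductance $1$. Comparing with a potential that is constant on each path shows that the minimal energy stays bounded as $\tau\to\infty$. So the three potentials tend to three different boundary values, which proves the claim. It follows that every $\ell_e$ is nonzero, and that the forms of two edges with a common vertex are not proportional.

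Now suppose that $\ell_f=\lambda\ell_e$ with $e\ne f$. The set $X$ of edges whose forms are proportional to $\ell_e$ is a matching, by the last paragraph. Apply Lemma~\ref{variation}(b) to $s=\one_f-\lambda\one_e$. Here $z$ and $\psi$ have constant entries. For an edge $g$, choose $D$ with $Da_{g,1}=1$ that kills the other conductances. Applying $D$ to $\ell_f-\lambda\ell_e=0$ gives
\[(D\lambda)\,\ell_e=\sum_{h\in E}s_h\,D\ell_h=-\nabla\psi(g)\,\ell_g.\]
So $\nabla\psi$ is supported in $X$. Then the circulation $z=s-c\nabla\psi$ is supported on a matching, and vanishes. Thus $\nabla\psi$ is a grounded gradient that is supported in $\{e,f\}$ and is nonzero at $f$. But Lemma~\ref{graph}(c) provides a flow that uses $f$ and avoids $e$, and it must be orthogonal to $\nabla\psi$. This is a contradiction.

Finally, each sum of squares in $M$ contains a nonzero rational function with real coefficients.
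\end{proof}

\section{Functions of the Edge Voltages}\label{sec:sums}
From here through Theorem~\ref{generic}, $\Gamma$ is a generic formal network on a reduced graph $G$. Fix a transcendence basis of $\C$ that contains all the $a_{e,k}$. Let $D_{f,k}$ be the derivation that sends $a_{f,k}$ to $1$ and the rest of the basis to $0$. A complex number is algebraic over finitely many basis elements, so \emph{each complex number is killed by all but finitely many $D_{f,k}$}. We also extend the derivations $\delta_i$ of (\ref{delta}) to $\C$.

For a family $h=(h_e)$ of series in $t\C[[t]]$, put
\[S(h)=\sum_eh_e(x_e),\qquad \ord h=\min_e\ord h_e.\]
We call $h$ a \emph{relation} if $S(h)=0$. In web geometry these are called abelian relations. Let $L_k$ be the span of the forms $\ell_e^k$.

\begin{lemma}\label{powers}
Consider any $N$ nonzero, pairwise non-proportional linear forms $\ell_e$, and let $k\ge N-1$.
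\begin{description}
\item[(a)] The powers $\ell_e^k$ are linearly independent.
\item[(b)] If $p$ is a homogeneous polynomial that is not a constant times a power of $\ell_f$, then $\ell_f^kp\notin L_{k+\deg p}$.
\end{description}
\end{lemma}
\begin{proof}
Fix $f$. For $e\ne f$, choose a constant vector field $X_e$ with $X_e\ell_e=0$ and $X_e\ell_f\ne0$. If $\ell_f$ divides a polynomial exactly $j\ge1$ times, it divides the image under $X_e$ exactly $j-1$ times. So $X=\prod_{e\ne f}X_e$ kills the powers of the other forms, but kills no nonzero multiple of $\ell_f^{N-1}$. This gives (a). For (b), choose a constant vector field $Y$ with $Y\ell_f=0$ and $Yp\ne0$. Then $XY$ kills $L_{k+\deg p}$, while $XY(\ell_f^kp)=X(\ell_f^kYp)\ne0$.
\end{proof}

We will use two immediate consequences of Lemmas~\ref{nonprop} and~\ref{powers}. First,
\begin{equation}\label{high}
\text{if }\ord h=k\ge N-1,\text{ then }S(h)\text{ has order }k\text{ and its leading form is in }L_k.
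\end{equation}
Second, we can complete $x_f$ to a system of formal coordinates by adding linear forms. Setting the added coordinates to zero splits any $w\in R$ as
\begin{equation}\label{split}
w=\eta(x_f)+\rho,
\end{equation}
where either $\rho=0$, or the leading form of $\rho$ is not a constant times a power of $\ell_f$.

The derivations $\delta_i$ describe the effect of moving the base point:

\begin{lemma}\label{shift}
We have $(\partial_i-\delta_i)x_e=\ell_{e,i}$.
\end{lemma}
\begin{proof}
The function $w_e=(\partial_i-\delta_i)x_e-\ell_{e,i}$ is a grounded gradient. Since $\delta_i\gamma_e=\ell_{e,i}(\gamma_e'-a_{e,1})$, we have
\[(\partial_i-\delta_i)\iota_e=c_ew_e+a_{e,1}\ell_{e,i}.\]
The left side and the last term are flows. So $cw$ is a flow, and $w=0$ by the uniqueness in (\ref{hodge}).
\end{proof}

\begin{theorem}\label{stable}
Let $k\ge N^2$ and suppose that $S(h)\in\m^k$. Then the part of $S(h)$ of degree $k$ lies in $L_k$, and $h$ is congruent modulo $t^k$ to a relation.
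\end{theorem}
\begin{proof}
Write $(\ast_k)$ for the statement that whenever $S(h)\in\m^k$, its part of degree $k$ lies in $L_k$. Let $J_k$ be the space of residues modulo $t^N$ of those $h$ with $S(h)\in\m^k$. These spaces decrease and have dimension at most $N(N-1)$. So $J_k=J_{k+1}$ for some $k$ with $N\le k\le N^2$. For this $k$, if $S(h)\in\m^k$, we can choose $\hat h\equiv h\pmod{t^N}$ with $S(\hat h)\in\m^{k+1}$. Applying (\ref{high}) to $h-\hat h$ proves $(\ast_k)$.

We next show that $(\ast_k)$ implies $(\ast_{k+1})$ for $k\ge N$. Let $S(h)\in\m^{k+1}$, and let $p$ be its part of degree $k+1$. By Lemma~\ref{shift},
\[(\partial_i-\delta_i)S(h)=\sum_e(\ell_{e,i}h_e'-\delta_ih_e)(x_e).\]
The left side lies in $\m^k$, and its part of degree $k$ is $\partial_ip$. The constant terms on the right sum to zero, so the right side is in the image of $S$. By $(\ast_k)$, we have $\partial_ip=\sum_e\lambda_{e,i}\ell_e^k$ for some constants. The $\ell_e^{k-1}$ are independent, so equality of mixed partials gives $\lambda_{e,i}\ell_{e,j}=\lambda_{e,j}\ell_{e,i}$. Hence $\lambda_{e,i}=\lambda_e\ell_{e,i}$, and $p=\sum_e\lambda_e\ell_e^{k+1}/(k+1)$.

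Thus $(\ast_k)$ holds for all $k\ge N^2$. For the last claim, correct the $h_e$ successively by multiples of $t^k,t^{k+1},\dots$.
\end{proof}

\section{Kirchhoff's Laws Are the Only Relations}\label{sec:relations}
If $z\in\C^E$ is a circulation, then $\sum z_ex_e=0$; this is the voltage law. If $\kappa\in\C^E$ is a grounded gradient, then $\sum\kappa_e\gamma_e(x_e)=0$; this is the current law.

\begin{theorem}\label{kirchhoff}
Every relation has the form $h_e=z_et+\kappa_e\gamma_e$, where $z\in\C^E$ is a circulation and $\kappa\in\C^E$ is a grounded gradient.
\end{theorem}

For a series $g$ attached to the edge $f$, we write $g^*$ for the series, if there is one, such that
\[D_{f,k}\,g=t^kg^*\qquad\text{for all large }k.\]
One should think of $g^*$ as the partial derivative of $g$ with respect to $\gamma_f$. The operation is $\C$-linear and kills constants, and $\gamma_f^*=1$. Moreover, $g^*=0$ implies $(g')^*=0$.

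\begin{lemma}\label{star}
If $h$ is a relation, then every $h_f^*$ exists. The function $f\mapsto h_f^*(x_f)$ is a grounded gradient, and the function $f\mapsto h_f'(x_f)-c_fh_f^*(x_f)$ is a circulation.
\end{lemma}
\begin{proof}
Differentiating $S(h)=0$ in $u$ shows that Lemma~\ref{variation}(b) applies to $s_e=h_e'(x_e)$. So $s=z+c\nabla\psi$, with $z$ a circulation and $\psi|_B=0$. Applying $D_{f,k}$ to $S(h)=0$, and using the same lemma, gives
\[S(D_{f,k}h)=x_f^k\,\nabla\psi(f).\]
Split $\nabla\psi(f)=\kappa_f(x_f)+\rho$ as in (\ref{split}). Then
\[S(D_{f,k}h-t^k\kappa_f\one_f)=x_f^k\rho.\]
If $\rho\ne0$, then for $k\ge N^2$ the leading form of the right side contradicts Theorem~\ref{stable} and Lemma~\ref{powers}(b). So $\rho=0$, and $D_{f,k}h-t^k\kappa_f\one_f$ is a relation.

For large $k$, the derivation $D_{f,k}$ kills the finitely many coefficients of $h$ in degrees below $N$. This relation then has order at least $N$, so it is zero by (\ref{high}). Thus $h_f^*=\kappa_f$, and both claims follow.
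\end{proof}

\begin{proof}[Proof (of Theorem~\ref{kirchhoff})]
Let $h$ be a relation and put $\kappa_f=h_f^*$. For each flow $j\in\C^E$, Lemma~\ref{star} gives $\sum j_f\kappa_f(x_f)=0$. So the series $j_f(\kappa_f-\kappa_f(0))$ form another relation, to which we apply the lemma again. Every edge is used by some flow, so every $\kappa_f^*$ exists, and $f\mapsto j_f\kappa_f^*(x_f)$ is a grounded gradient. It is orthogonal to any second flow. Taking the two flows of Lemma~\ref{graph}(c), we find that $\kappa_f^*=0$ for every $f$.

The lemma now says that $f\mapsto j_f\kappa_f'(x_f)$ is a circulation. Take for $j$ the unit flow along a path as in Lemma~\ref{graph}(b). A circulation on a path vanishes, so $\kappa_f'=0$ for every $f$. Thus $\kappa$ is a constant grounded gradient.

After subtracting the relation $(\kappa_f\gamma_f)$, we may assume that all $h_f^*=0$. Then $f\mapsto h_f'(x_f)$ is a circulation. So for each vertex $v$, the series $\nabla\one_v(f)\,(h_f'-h_f'(0))$ form a relation, and $*$ kills each of them. By the lemma, $f\mapsto\nabla\one_v(f)\,h_f''(x_f)$ is a circulation. It is supported on the edges at $v$, which form a tree, so it vanishes. Therefore $h_f=z_ft$, where $z$ is a constant circulation.
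\end{proof}

\section{Formal Recovery}\label{sec:formal-recovery}
\begin{theorem}\label{generic}
Let $\Gamma$ be a generic formal network on a reduced graph $G$ with $N$ edges, and let $K=2N^2$. Let $\tilde\Gamma$ be any formal network, on a graph $\tilde G$ with at most $N$ edges, such that $\tilde Q\equiv Q\pmod{\m^{K+1}}$. Then there is an isomorphism of the graphs under which $\tilde\gamma_e\equiv\gamma_e\pmod{t^{N^2}}$ for all $e$.
\end{theorem}

Nothing is assumed about the coefficients of $\tilde\Gamma$, or about the shape of $\tilde G$. We write $y_j$ for the voltages of $\tilde\Gamma$. The first step is to pair off the edges.

\begin{lemma}\label{match}
The edges of $\tilde G$ can be labelled bijectively by $E$ so that $y_e\equiv\eta_e(x_e)\pmod{\m^{N^2}}$, where each $\eta_e$ is a series of order one.
\end{lemma}
\begin{proof}
Inside $R/\m^{K+1}$, let $T$ be the span of the positive powers of the $y_j$, and let $U$ be the span of the $x_e^k$ with $N\le k\le K$. Apply $D_{e,k-1}$ to the congruence $Q\equiv\tilde Q$, using Lemma~\ref{variation}(a) in both networks. This gives
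\[x_e^k/k\equiv\sum_j(D_{e,k-1}\tilde q_j)(y_j),\]
so $U\subseteq T$. By (\ref{high}), $\dim U=NK-N(N-1)$.

The powers of $y_j$ contribute at most $K/\ord y_j$ to $\dim T$. If fewer than $N$ of the $y_j$ had order one, we would have $\dim T\le NK-K/2=NK-N^2<\dim U$. So $\tilde G$ has exactly $N$ edges, every $y_j$ has order one, and $U$ has codimension at most $N(N-1)$ in $T$.

Fix $j$. Some nontrivial combination $g(y_j)$ of the $N(N-1)+1$ powers $y_j^N,\dots,y_j^{N^2}$ lies in $U$. Let $k=\ord g$, so that $N\le k\le N^2$. By (\ref{high}), the $k$th power of the linear part of $y_j$ lies in $L_k$. By Lemma~\ref{powers}(a), applied to $N+1$ forms, this linear part is proportional to some $\ell_f$.

Split $y_j=\eta(x_f)+\rho$ as in (\ref{split}). Then $\eta$ has order one and $\rho\in\m^2$. Suppose that $\rho$ has order $s\le N^2+1$, with leading form $p$. The difference $g(y_j)-g(\eta(x_f))$ lies in $U$. It has order $k-1+s\le K$, and its leading form is a nonzero constant times $\ell_f^{k-1}p$. This contradicts (\ref{high}) and Lemma~\ref{powers}(b). So $\rho\in\m^{N^2+2}$.

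It remains to show that the map $j\mapsto f$ is onto. Reduce modulo $\m^{N^2+1}$. The image of $U$ has dimension $N(N^2-N+1)$. If some edge were missed, the image of $T$ would be spanned by the powers of $N-1$ of the $x_f$. It would then have dimension at most $(N-1)N^2$, which is smaller.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{generic})]
Label the edges as in Lemma~\ref{match}. In this proof, congruences are modulo $\m^{N^2}$ or $t^{N^2}$. We have $y_e\equiv\eta_e(x_e)$ and $\tilde\iota_e\equiv\theta_e(x_e)$, where $\theta_e=\tilde\gamma_e\circ\eta_e$ also has order one. The two networks have the same boundary voltages and congruent boundary currents.

We first show that $\eta_e$ and $\theta_e$ are congruent to linear combinations of $t$ and $\gamma_e$. The linear part of $\tilde\iota$ supplies a flow $\tilde\jmath\in\C^E$ on $\tilde G$ with $\tilde\jmath_e\ne0$. Since $G$ is connected, it has a flow $j$ with the same divergence on $B$. By (\ref{parts}), $\sum\tilde\jmath_fy_f=\sum j_fx_f$. Thus $S$ sends the family $(\tilde\jmath_f\eta_f-j_ft)$ into $\m^{N^2}$, and Theorems~\ref{stable} and~\ref{kirchhoff} give the claim for $\eta_e$.

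Similarly, the linear part of $\tilde\phi$ supplies a complex potential $\tilde\psi$ on $\tilde G$ with $\nabla\tilde\psi(e)\ne0$. If $\psi$ is a potential on $G$ with the same boundary values, then $\sum\nabla\tilde\psi(f)\tilde\iota_f\equiv\sum\nabla\psi(f)\iota_f$. This gives the claim for $\theta_e$. So there are $\alpha,\beta,\mu,\nu\in\C^E$ with
\begin{equation}\label{linear}
y\equiv\alpha x+\beta\iota,\qquad\tilde\iota\equiv\mu x+\nu\iota.
\end{equation}

Let $\K$ be the space of pairs $(w,j)$, where $w\in\C^E$ is a gradient and $j\in\C^E$ is a flow on $G$. The \emph{boundary data} of such a pair are the boundary values of the potential of $w$, normalized to vanish at $b_0$, and the divergence of $j$ on $B$. Define $\tilde\K$ in the same way for $\tilde G$. Both spaces have dimension $N+n-1$.

Each monomial in $u$ of degree less than $N^2$ has a coefficient in $(x,\iota)$, which is an element of $\K$. These elements span $\K$. Indeed, suppose that $\sum(z_ex_e+\kappa_e\iota_e)\equiv0$. The series $t$ and $\gamma_e$ are linearly independent modulo $t^{N^2}$, so Theorems~\ref{stable} and~\ref{kirchhoff} show that $z$ is a circulation and $\kappa$ is a grounded gradient. The functional given by $(z,\kappa)$ therefore vanishes on all of $\K$. It now follows from (\ref{linear}) that
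\[\Theta(w,j)=(\alpha w+\beta j,\ \mu w+\nu j)\]
maps $\K$ into $\tilde\K$ and preserves boundary data.

By (\ref{parts}), the pairing of a gradient with a flow depends only on boundary data. So for all $(w,j)$ and $(w',j')$ in $\K$,
\[\sum_e(\alpha_ew_e+\beta_ej_e)(\mu_ew'_e+\nu_ej'_e)=\sum_ew_ej'_e.\]
Taking $j=j'=0$ and using Lemma~\ref{graph}(c) gives $\alpha\mu=0$. Taking $w=w'=0$ gives $\beta\nu=0$ in the same way. Taking $j=0$ and $w'=0$ shows that $(\alpha\nu-1)j'$ is a circulation for every flow $j'$, so $\alpha\nu=1$ by Lemma~\ref{graph}(b). Hence $\beta=\mu=0$. The map $\Theta$ is then injective, and so bijective. Thus multiplication by $\alpha$ carries the gradients of $G$ onto those of $\tilde G$, and multiplication by $\alpha^{-1}$ does the same for flows.

We claim that $\alpha_e=\pm1$. Let $j$ be the unit flow along a path through $e$ between distinct boundary vertices $b$ and $b'$. The flow $\alpha^{-1}j$ on $\tilde G$ has divergence $\one_b-\one_{b'}$, so its support contains a path from $b$ to $b'$. Let $\tilde\jmath$ be the unit flow along that path. Then $\alpha\tilde\jmath-j$ is a circulation of $G$ supported on the original path, so $\alpha\tilde\jmath=j$. This proves the claim.

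Reverse the edges of $\tilde G$ with $\alpha_e=-1$. Now $y\equiv x$ and $\tilde\iota\equiv\iota$, so $\tilde\gamma_e\equiv\gamma_e$. Moreover, $G$ and $\tilde G$ have the same gradients, with the same boundary data, and in particular they have the same number of vertices. It remains to see that the labelling comes from an isomorphism of oriented graphs.

Form $H$ as in Lemma~\ref{graph}(d), and add the same new edges to $\tilde G$ to form $\tilde H$. These graphs again have the same gradients, hence the same circulations, hence the same cycles. An edge of $H$ from $b\in B$ to $b'\in B$ has voltage $\phi(b)-\phi(b')$ for every potential, so it runs from $b$ to $b'$ in $\tilde H$ too. This finishes the proof if $H$ is a triangle.

Otherwise we use Whitney's theorem \cite{Whitney}: a cycle-preserving bijection between the edges of a simple 3-connected graph and the edges of a graph without isolated vertices is induced by a graph isomorphism. The resulting map $H\to\tilde H$ fixes each boundary vertex, since that vertex is the common end of two edges within $B$. Let $\epsilon_e=\pm1$ record whether the map preserves the direction of $e$. Multiplication by $\epsilon$ preserves circulations, so $\epsilon$ is constant on each cycle. Any two edges of $H$ lie on a common cycle, and $\epsilon=1$ on the edges within $B$. So $\epsilon=1$ everywhere.
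\end{proof}

We can now remove the hypothesis of algebraic independence.

\begin{proof}[Proof (of Theorem~\ref{finite})]
We prove the statement for formal networks, which includes the case of Taylor series. Let $K=2N^2$, and fix one of the finitely many oriented graphs $\tilde G$ with at most $N$ edges. Consider the pairs of coefficient lists through degree $K$, one on $G$ and one on $\tilde G$, such that:
\begin{itemize}
\item both lists define formal networks;
\item $\Lambda$ and $\tilde\Lambda$ agree through degree $K$;
\item no graph isomorphism matches the coefficients through degree $N$.
\end{itemize}
This set is constructible and defined over $\Q$. By Chevalley's theorem, so is its projection to the first list. The projection contains no point with algebraically independent coordinates. Such a point could be extended to a generic formal network, and would contradict Theorem~\ref{generic}, since $N^2>N$. So some nonzero rational polynomial vanishes on the projection. Let $\Phi_G$ be the product of these polynomials over all $\tilde G$, multiplied by $M$ and by a power of $\Delta$ that clears denominators. It is nonzero by Lemma~\ref{nonprop}.

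Suppose that $\Phi_G(a)\ne0$ and that the two maps agree through degree $r\ge K$. Then we may identify the graphs so that the coefficients agree through degree $N$. Suppose inductively that they agree below degree $k$, where $N<k\le r$. Then $y-x$ is a grounded gradient with entries in $\m^k$, so
\[\sum_e\bigl(q_e(y_e)-q_e(x_e)\bigr)\equiv\sum_e\iota_e(y_e-x_e)=0\pmod{\m^{2k}}.\]
It follows that
\[0\equiv\tilde Q-Q\equiv\frac1{k+1}\sum_e(\tilde a_{e,k}-a_{e,k})\,\ell_e^{k+1}\pmod{\m^{k+2}}.\]
Since $M\ne0$, Lemma~\ref{powers}(a) gives $\tilde a_{e,k}=a_{e,k}$.
\end{proof}

\section{Differential Equations}\label{sec:ode}
The condition $\Phi_G\ne0$ involves all the edges at once. We now show that an algebraic dependence between different edges cannot persist as $u$ varies, unless a single edge is responsible for it. By a \emph{one-edge polynomial} we mean a nonzero rational polynomial in $a_{e,1},a_{e,2},\dots$, for one edge $e$. An ideal of $\A$ is \emph{stable} if every $\delta_i$ preserves it.

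\begin{theorem}\label{independence}
A stable prime ideal $\mathfrak p$ of $\A$ that contains neither $M$ nor any one-edge polynomial is zero.
\end{theorem}
\begin{proof}
Let $F$ be the fraction field of $\A/\mathfrak p$. The $\delta_i$ act on $F$, and the forms $\ell_e$ are nonzero and pairwise non-proportional over $F$. Let $\omega_{e,k}=da_{e,k}$ in the space of K\"ahler differentials of $F$ over $\Q$. In characteristic zero, elements are algebraically independent exactly when their differentials are linearly independent. So for each fixed $e$ the $\omega_{e,k}$ are independent, and we must show that all of them together are independent.

Let $\Omega_k$ be the span of the $\omega_{e,j}$ with $j\le k$, with $\Omega_0=0$. Note that $d\ell_{e,i}\in\Omega_1$. Each $\delta_i$ acts on differentials by the Lie derivative $\mathcal L_i(g\,dh)=(\delta_ig)\,dh+g\,d(\delta_ih)$. For $\xi\in F^m$, put $\mathcal L_\xi=\sum\xi_i\mathcal L_i$. By (\ref{delta}),
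\begin{equation}\label{lie}
\mathcal L_\xi\,\omega_{e,k}\equiv(k+1)\,\ell_e(\xi)\,\omega_{e,k+1}\pmod{\Omega_1}.
\end{equation}
In particular $\mathcal L_\xi\Omega_{k-1}\subseteq\Omega_k$. Define
\[W_k=\Bigl\{\lambda\in F^E:\ \sum_e\lambda_e\omega_{e,k}\in\Omega_{k-1}\Bigr\}.\]
By (\ref{lie}), if $\lambda\in W_k$, then $(\lambda_e\ell_e(\xi))_e\in W_{k+1}$ for every $\xi$.

Let $E_0$ be the union of the supports of the elements of all the $W_k$. It suffices to show that $E_0$ is empty. Suppose that $\lambda\in W_k$ has $\lambda_f\ne0$. For each $e\ne f$ in turn, we can choose $\xi$ with $\ell_e(\xi)=0$ and $\ell_f(\xi)\ne0$. This shows that $\one_f\in W_j$ for all large $j$. So there is a $k_1\ge2$ such that $W_j=F^{E_0}$ for all $j\ge k_1$.

Suppose that $f\in E_0$. Choose $\xi$ with $\ell_f(\xi)=0$ and $\ell_e(\xi)\ne0$ for all $e\ne f$. Given $k$, let $j$ be least with $\omega_{f,k}\in\Omega_j$. If $j\ge k_1$, then
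\[\omega_{f,k}\equiv\sum_{e\notin E_0}\lambda_e\omega_{e,j}\pmod{\Omega_{j-1}}\]
for some $\lambda\ne0$. Apply $\mathcal L_\xi$. By (\ref{lie}), the left side is sent into $\Omega_1$. So $(\lambda_e\ell_e(\xi))_e$ is a nonzero element of $W_{j+1}$ supported outside $E_0$, which is absurd. Therefore every $\omega_{f,k}$ lies in the finite-dimensional space $\Omega_{k_1-1}$. This contradicts their independence.
\end{proof}

\begin{corollary}\label{ideal}
The stable ideal $I$ generated by $\Phi_G$ contains an element $M^s\prod_ep_e$, where $s\ge0$ and $p_e$ is a one-edge polynomial for the edge $e$.
\end{corollary}
\begin{proof}
Such elements form a multiplicative set. If $I$ missed this set, so would some prime ideal containing $I$. In a $\Q$-algebra, the largest ideal that lies in a given prime and is preserved by a given set of derivations is again prime \cite[Lemma 3.3.2]{Dixmier}. We would obtain a stable prime that contains $\Phi_G\ne0$, contradicting Theorem~\ref{independence}.
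\end{proof}

\section{Nonlinear Recovery}\label{sec:recovery}
We return to networks of smooth functions. At each $u\in\R^m$, the numbers $a_{e,k}(u)$ define a formal network. Its voltages and its Dirichlet-to-Neumann map are the Taylor series of $x_e(u+\cdot)-x_e(u)$ and $\Lambda(u+\cdot)-\Lambda(u)$. Recall from Proposition~\ref{negative} that a separated network has a reduced graph.

\begin{proposition}\label{global}
Let $\Gamma$ be a separated network on $G$, and suppose that $\Phi_G(a(u))\ne0$ for a dense set of $u$. Then the conclusion of Theorem~\ref{criterion} holds for $\Gamma$.
\end{proposition}
\begin{proof}
For each graph isomorphism $\sigma:G\to\tilde G$, let $O_\sigma$ be the set of $u\in O$ at which $\sigma$ is an isomorphism of the two formal networks. These finitely many sets are closed in $O$. By the formal version of Theorem~\ref{finite} with $r=\infty$, their union is dense, so it is all of $O$.

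The sets are also disjoint. Otherwise the formal network of $\Gamma$ at some $u$ has a nontrivial automorphism. Since $G$ is connected and $B$ is fixed, this automorphism moves some edge $e$ to an edge $f\ne e$. By uniqueness of the formal solution, $dx_e$ and $\pm dx_f$ have the same Taylor series at $u$. So $dx_e\wedge dx_f$ is flat there, contrary to assumption.

Since $O$ is connected, $O=O_\sigma$ for one $\sigma$, which we use to identify the graphs. The two linearized networks now coincide at every point of $O$. So the voltages of $\Gamma$ and $\tilde\Gamma$ have the same derivatives on $O$, and so do the currents. All of them vanish at $u=0$, so they coincide on $O$. This says that $\tilde\gamma_e(x_e(u))=\gamma_e(x_e(u))$ for $u\in O$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{criterion})]
Regard each $p_e$ from Corollary~\ref{ideal} as a polynomial in $\gamma',\gamma'',\dots$, by substituting $\gamma^{(k)}/k!$ for $a_{e,k}$. Let $P_N$ be the product of these polynomials over all edges of the finitely many oriented reduced graphs with $N$ edges.

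By Proposition~\ref{global}, it suffices to show that $\Phi_G(a(u))$ cannot vanish on a nonempty open set. If it did, then by (\ref{intertwine}) so would $M^s\prod p_e$. Since $\Gamma$ is separated, we can shrink the set so that $M(a(u))\ne0$ on it, and in particular every $dx_e\ne0$. Shrinking again, one of the factors $p_e$ vanishes identically. The image of the set under $x_e$ contains an interval, on which $\gamma_e$ satisfies $P_N=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
Part (b) is Proposition~\ref{negative}, so let $G$ be reduced. For each integer $s\ge1$, define two sets of networks on $G$:
\begin{itemize}
\item $\mathcal U_s$: the function $u\mapsto\Phi_G(a(u))$ is flat at no point with $|u|\le s$.
\item $\mathcal V_s$: every $x_e$ takes a value greater than $s$ and a value less than $-s$.
\end{itemize}
Suppose that $\Gamma$ lies in all of these sets. Since $M$ divides $\Phi_G$ in $\A$, the function $M(a(u))$ is nowhere flat, and $\Gamma$ is separated. Proposition~\ref{global} applies with $O=\R^m$, and $x_e(\R^m)=\R$. So $\Gamma$ is determined. It remains to show that the sets are open and dense.

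The potential $\phi$ depends continuously on $(\Gamma,u)$, because it is unique and is bounded by its boundary values. Hence so does each $a_{e,k}(u)$ and, by (\ref{intertwine}), each derivative of $\Phi_G(a(u))$. So $\mathcal V_s$ is open. A function with no flat point in a compact ball vanishes to bounded order there, so $\mathcal U_s$ is open too.

Any conductance function can be approximated by polynomial conductance functions of arbitrarily large odd degree $d$. To see this, approximate $\sqrt{\gamma'}$ by a polynomial $g$, and integrate $g^2+\varepsilon+\varepsilon t^{d-1}$ with $d-1>2\deg g$ and $\varepsilon$ small. For $d>2N^2$, a small change in the coefficients then gives $\Phi_G(a(0))\ne0$. The function $\Phi_G(a(u))$ is now real analytic and nonzero, so it is nowhere flat. Thus $\mathcal U_s$ is dense.

Finally, by Lemma~\ref{nonprop}, choose positive linear conductances $c_e$ for which all $\ell_e\ne0$. We can alter each $\gamma_e$ outside any given compact interval so that $\gamma_e(t)-c_et$ is bounded. The potential then differs from that of the linear network by an amount bounded uniformly in $u$. So $x_e-\ell_e$ is bounded, and the altered network lies in $\mathcal V_s$.
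\end{proof}

Here are two concrete families of examples.

\begin{corollary}\label{examples}
Let $G$ be reduced, with $N$ edges; for instance, let $G$ be any simple 3-connected graph with any three boundary vertices. Let $\Gamma$ be a network on $G$ of one of the following kinds.
\begin{description}
\item[(a)] The $\gamma_e$ are polynomials of a fixed odd degree $d>2N^2$, whose coefficients lie outside the hypersurface $\Phi_G=0$.
\item[(b)] We have $\gamma_e=c_eg$, where the $c_e$ are positive numbers for which the linear forms $\ell_e$ are pairwise non-proportional (as holds for almost every $c$), and
\[g(t)=t\int_0^\infty s^{1+t^2}e^{-s}\,ds.\]
\end{description}
Then every real analytic network with at most $N$ edges, whose Dirichlet-to-Neumann map agrees with that of $\Gamma$ near $0$, is isomorphic to $\Gamma$.
\end{corollary}
\begin{proof}
Part (a) is Theorem~\ref{finite} with $r=\infty$. In (b), the integral is Euler's gamma function at $2+t^2$. That function is positive and increasing on $[2,\infty)$, so $g$ is an odd analytic conductance function with $g'(0)=1$. The network is separated. By H\"older's theorem \cite{Holder}, the gamma function satisfies no algebraic differential equation, so neither does $c_eg$. Now apply Theorem~\ref{criterion}.
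\end{proof}

\section{Closing Remarks}
We have shown that generic nonlinear networks can be recovered, graph included, exactly when the graph is reduced. Three restrictions in this statement cannot be dropped. With two boundary nodes, every network is equivalent to one edge. Some genericity is needed, as linear networks show. And the competing network cannot be allowed to be arbitrarily large: two copies of a network, glued along the boundary and with all conductance functions halved, have the same Dirichlet-to-Neumann map as the original. Monotonicity, on the other hand, plays no part in the formal version of Theorem~\ref{finite}, which allows signed and complex conductors.

Several questions remain. Our competing networks are smooth, whereas those of \cite{Johnson} may be discontinuous. We also do not address the conjecture in that paper on weak and strong recoverability, which concerns all conductances on a graph at once. The polynomials $\Phi_G$ and $P_N$ come from elimination and are not explicit, so our results do not decide whether generic cubic conductance functions already suffice. Finally, we have proved uniqueness but given no efficient or stable reconstruction procedure. With three boundary nodes, Theorem~\ref{finite} uses only $O(N^4)$ numbers, and it would be interesting to know whether the graph can be computed from them in polynomial time.

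\begin{thebibliography}{99}
\bibitem{ABCC} Y. Alexandr, B. Burks, S. Chepuri and P. Commins. Recovering conductances of resistor networks in a punctured disk. arXiv:1812.01517.
\bibitem{Ax} J. Ax. On Schanuel's conjectures. \emph{Ann. of Math.} 93 (1971).
\bibitem{CGV} Y. Colin de Verdi\`ere, I. Gitler and D. Vertigan. R\'eseaux \'electriques planaires II. \emph{Comment. Math. Helv.} 71 (1996).
\bibitem{CIM} E. B. Curtis, D. Ingerman and J. A. Morrow. Circular planar graphs and resistor networks. \emph{Linear Algebra Appl.} 283 (1998).
\bibitem{Dixmier} J. Dixmier. \emph{Enveloping Algebras}. American Mathematical Society, 1996.
\bibitem{Fefferman} C. Fefferman. Reconstructing a neural net from its output. \emph{Rev. Mat. Iberoamericana} 10 (1994).
\bibitem{Holder} O. H\"older. \"Uber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen. \emph{Math. Ann.} 28 (1887).
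\bibitem{Jekel} D. Jekel. Layering $\partial$-graphs and networks. arXiv:1601.00247.
\bibitem{Johnson} W. Johnson. Circular planar resistor networks with nonlinear and signed conductors. arXiv:1203.4045.
\bibitem{KPRS} M. Klimm, M. E. Pfetsch, R. Raber and M. Skutella. Reduction of potential-based flow networks. \emph{Math. Oper. Res.} 48 (2023).
\bibitem{Klumb} C. Klumb. \emph{Discrete unsolvability for the inverse problem for electrical networks}. Thesis, University of Washington.
\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann. Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations. \emph{Invent. Math.} 212 (2018).
\bibitem{LP} T. Lam and P. Pylyavskyy. Inverse problem in cylindrical electrical networks. arXiv:1104.4998.
\bibitem{Ostrowski} A. Ostrowski. \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen. \emph{Math. Z.} 8 (1920).
\bibitem{PP} J. V. Pereira and L. Pirio. \emph{An invitation to web geometry}. arXiv:1107.0595.
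\bibitem{SBH} A. van der Schaft, B. Besselink and A.-M. Huijzer. Kron reduction of nonlinear networks. arXiv:2403.00400.
\bibitem{VH} R. Vizuete and J. M. Hendrickx. Nonlinear network identifiability: the static case. arXiv:2309.06854.
\bibitem{Whitney} H. Whitney. 2-isomorphic graphs. \emph{Amer. J. Math.} 55 (1933). See also J. Oxley, \emph{Matroid Theory}, \S5.3.
\end{thebibliography}

\end{document}
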